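\documentclass[11pt, a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{booktabs}
\usepackage[linesnumbered,noend,ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\SetKwFor{RepTimes}{repeat}{times}{end}

\newcommand{\M}{\mathbf M}
\newcommand{\I}{\mathcal I}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\up}[1]{\langle #1\rangle}

\title{Constant-Pass Semi-Streaming Matroid Intersection:\\ A Short Proof by Parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Huang and Kobayashi recently proved that matroid intersection has a deterministic $(1-\eps)$-approximation algorithm with $O(1/\eps^2)$ streaming passes, $O(r)$ space, and $O(n\log r/\eps^2)$ independence queries, where $n$ is the number of elements and $r$ is the optimal size. We give a short, self-contained proof of this theorem. Our algorithm stores one labelled independent set in each matroid. In each round it lowers some labels by one and then restores dual feasibility with a pass of single-element exchanges. A parity argument shows that one set always stays inside the other, and one potential function bounds the number of rounds.

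The proof rests on a single elementary lemma about one matroid. The same lemma yields a short proof of the two rank-oracle theorems of Huang and Kobayashi. We also extend the streaming theorem to arbitrary positive weights with no loss in any of the three bounds.
\end{abstract}

\section{Introduction}

An instance of matroid intersection consists of matroids $\M_1=(E,\I_1)$ and $\M_2=(E,\I_2)$, and the task is to find a largest set in $\I_1\cap\I_2$. In the weighted problem, each element $e$ has a weight $w(e)>0$ and we seek a heaviest such set. Both problems generalize bipartite matching and have been known to be tractable since the work of Edmonds~\cite{Edmonds70}. We write $n=|E|$, and $r$ for the largest size of a common independent set.

An algorithm accesses the matroids through queries. An \emph{independence query} tests whether a set is independent, and a \emph{rank query} returns the rank of a set. In the \emph{semi-streaming} setting, the algorithm reads $E$ in passes, one element at a time, and its memory is nearly linear in the ranks.

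\subsection{Previous Work}

\paragraph{Fast Approximation Algorithms.}
Chakrabarty, Lee, Sidford, Singla, and Wong~\cite{CLSSW19} obtained a $(1-\eps)$-approximation for the unweighted problem with $O(n\log n/\eps)$ rank queries. Blikstad and Tu~\cite{BT25} reached a nearly linear number of independence queries by combining an auction in the style of~\cite{FZ95,SI95} with the randomized sparsification of Quanrud~\cite{Quanrud24}. Huang and Kobayashi~\cite{HK26} achieved this deterministically, and they extended the rank-query bound to the weighted problem. Terao~\cite{Terao26} then adapted their auction to solve the weighted problem with $O(n\log^2 n/\eps^2)$ independence queries.

\paragraph{Streaming Model.}
For bipartite matching, the auction of Assadi, Liu, and Tarjan~\cite{ALT21} gives a $(1-\eps)$-approximation in $O(1/\eps^2)$ passes. See~\cite{KNWW26} for a simplification and~\cite{BCDLST25} for the weighted case. For weighted matroid intersection, Garg, Jordan, and Svensson~\cite{GJS23} obtained ratio $1/2-\eps$ in one pass. Huang and Kobayashi~\cite{HK26} were the first to obtain ratio $1-\eps$ for matroid intersection with a number of passes that depends only on $\eps$. They handle weights through a reduction of Dudeja and Grilnberger~\cite{DG26}, at a large cost in space. Table~\ref{tab:streaming} lists these bounds.

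\begin{table}[tb]
\centering
\caption{Streaming algorithms with ratio $1-\eps$. Here $W=\max_e w(e)/\min_e w(e)$.}
\label{tab:streaming}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lcccc}
\toprule
Algorithm & Passes & Space & Weighted & Det./Rand.\\
\midrule
Quanrud~\cite{Quanrud24} (see~\cite{HK26}) & $O(\log n/\eps)$ & $O(r\log^2 n/\eps)$ & Yes & Rand.\\
\cite{HK26}; Theorem~\ref{thm:stream} & $O(1/\eps^2)$ & $O(r)$ & No & Det.\\
\cite{HK26} with \cite{DG26} & $O(1/\eps^2)$ & $O(r\lceil 1/\eps\rceil^{1/\eps}\log W)$ & Yes & Det.\\
Theorem~\ref{thm:wstream} & $O(1/\eps^2)$ & $O(r)$ & Yes & Det.\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Our Contributions}

We give simpler proofs of the three theorems of~\cite{HK26}. The two that concern rank queries are covered by the following statement.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{HK26}}]\label{thm:rank}
For every $\eps>0$, weighted matroid intersection can be approximated deterministically within a factor $1-\eps$ with $O(n\log n/\eps)$ rank queries.
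\end{theorem}

Our main subject is the streaming theorem. Its proof needs only Lemma~\ref{lem:basic} and Section~\ref{sec:stream}.

\begin{theorem}[{\cite[Theorem 1.3]{HK26}}]\label{thm:stream}
For every $\eps>0$, a deterministic streaming algorithm finds a common independent set of size at least $(1-\eps)r$ with $O(1/\eps^2)$ passes, $O(r)$ words of memory, and $O(n\log r/\eps^2)$ independence queries.
\end{theorem}

Huang and Kobayashi ask for a direct extension of their streaming algorithm to weights. Our version of the algorithm has such an extension, which to our knowledge is new.

\begin{theorem}\label{thm:wstream}
For every $\eps>0$, a deterministic streaming algorithm approximates weighted matroid intersection within a factor $1-\eps$ with $O(1/\eps^2)$ passes and $O(n\log r/\eps^2)$ independence queries, while storing $O(r)$ elements and numbers.
\end{theorem}

This improves both the space bound of~\cite[Corollary 1.4]{HK26} and the query bound of~\cite{Terao26}.

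\subsection{Our Technique}

The streaming algorithm of~\cite{HK26} keeps a common independent set $X$, which induces prices on $E$, and it recomputes a cheapest base of $\M_1$ in every round. The analysis has to show that prices are monotone (Lemma 5.3 there) and that $X$ extends to a cheapest base (Lemmas 2.2 and 5.4). It then estimates the cost of a cheapest independent set of size $r$, one price level at a time (Lemmas 5.5 and 5.7). Finally, it shows how to compute and update a cheapest base in a stream (Lemmas 5.11 and 5.13). Terao~\cite{Terao26} shortens the monotonicity proof and estimates the progress differently, but keeps this form of a round.

We never compute a cheapest base. We keep a base $A$ of $\M_1$ and an independent set $X$ of $\M_2$, both carrying integer labels. The labels give each element a threshold in each matroid, and between rounds the two thresholds sum to at least a fixed even number $K$. A round lowers the positive labels in $A\setminus X$ by one. It then inserts into both sets each element whose sum has dropped to $K-1$. The only danger is that an insertion pushes an element of $X$ out of $A$. Parity rules this out, because elements of $X$ have even labels and the element pushed out has an odd label. Progress is read off from the two label sums, each of which changes by a known amount at every step.

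Several ingredients come from earlier work. The round structure and the idea of counting price increases are from~\cite{ALT21}, and the threshold in $\M_2$ is essentially the implicit price of~\cite{HK26}. Using a threshold in each matroid, and accepting an element when their sum is too small, comes from the local-ratio algorithm of~\cite{GJS23}, which builds on~\cite{PS19}. The optimality certificate is weight splitting~\cite{Frank81}. Lowering the duals of all unmatched vertices together, with attention to their parity, is familiar from scaling algorithms for matching such as~\cite{DP14}. Our contribution is the combination in which parity alone maintains $X\subseteq A$.

\subsection{Paper Organization}

Section~\ref{sec:prelim} proves the lemma on thresholds. Sections~\ref{sec:rank}, \ref{sec:stream}, and~\ref{sec:wstream} prove Theorems~\ref{thm:rank}, \ref{thm:stream}, and~\ref{thm:wstream}, respectively, and are logically independent of one another. Section~\ref{sec:conclusion} contains closing remarks.

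\section{Preliminary}\label{sec:prelim}

\subsection{Notation}\label{sec:notation}

We use standard matroid terminology~\cite{Oxley11}. We write $S+e=S\cup\{e\}$, $S-e=S\setminus\{e\}$, and $v(S)=\sum_{e\in S}v(e)$. Inequalities between functions on $E$ are pointwise. An optimal solution is denoted by $\OPT$. A word has $O(\log n)$ bits, and logarithms in complexity bounds are taken to be at least $1$. We assume that $\eps<1$. Any element that is a loop in either matroid is ignored, and we assume that some element remains.

As in~\cite{BT25,HK26}, the streaming algorithms first bound the ranks. One greedy pass finds a maximal common independent set $G$. Every element is spanned by $G$ in one of the two matroids, so $r/2\le |G|\le r$. We truncate both matroids to rank $2|G|$, that is, we declare all larger sets dependent. This preserves every common independent set, and both ranks are now at most $2r$.

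Let $S$ be independent in a loopless matroid, and let $e\in\spn(S)$. Put $C(S,e)=\{e\}$ if $e\in S$, and otherwise let $C(S,e)+e$ be the unique circuit in $S+e$, with $C(S,e)\subseteq S$. We use two textbook facts. A subset of $S$ spans $e$ if and only if it contains $C(S,e)$. For $f\in C(S,e)$, the set $S-f+e$ is independent and $C(S,e)-f+e$ spans $f$.

\subsection{Basic Properties}

A \emph{labelled set} is an independent set $S$ with labels $\ell\colon S\to\mathbb R_{\ge0}$. A \emph{rival} of $e\in\spn(S)$ is an element of $C(S,e)$ with the least label, and this label is the \emph{threshold} $\theta(e)$. An element outside $\spn(S)$ has no rival and has threshold $0$. Writing $S_u=\{f\in S\mid \ell(f)\ge u\}$, we have
\begin{equation}\label{eq:level}
\theta(e)\ge u\iff e\in\spn(S_u)\qquad\text{for all } e\in E \text{ and } u>0.
\end{equation}
To \emph{insert $e$ with label $t\ge\theta(e)$} means to remove a rival of $e$, if there is one, and then to add $e$ with label $t$. An element of $S$ is its own rival, so inserting it only changes its label. In all cases the new threshold of $e$ is $t$.

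The next lemma collects known facts. The arguments for its first two parts appear in similar form in~\cite{GJS23,Terao26}, and the third part is the binary search of~\cite{Nguyen19,CLSSW19}.

\begin{lemma}\label{lem:basic}
Let $(S,\ell)$ be a labelled set with thresholds $\theta$.
\begin{enumerate}
\item[(1)] Inserting $e$ with label $t$ keeps $S$ independent and raises $\ell(S)$ by $t-\theta(e)$. It decreases neither $|S|$ nor any threshold.
\item[(2)] Every independent set $I$ satisfies $\theta(I)\le \ell(S)$.
\item[(3)] The threshold of an element, and a rival if it has one, can be found with $O(\log |S|)$ independence queries.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Only the claim about thresholds needs proof. By~\eqref{eq:level}, it suffices to show that the new $S_u$ spans the old one. The only element that $S_u$ can lose is the rival $f$. If $f$ was in $S_u$, then $t\ge\ell(f)\ge u$, so the new $S_u$ contains $C(S,e)-f+e$, which spans $f$.

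(2) By~\eqref{eq:level}, at most $|S_u|$ elements of $I$ have threshold at least $u$. Integrate over $u>0$.

(3) We may assume that $e\notin S$ and $S+e$ is dependent. Sort $S$ by non-increasing label, and use binary search to find the shortest prefix $P$ with $P+e$ dependent. The last element of $P$ is a rival of $e$.
\end{proof}

Each algorithm below keeps one labelled set in $\M_1$ and one in $\M_2$. We always denote their current thresholds by $\alpha$ and $\beta$, respectively.

\section{Algorithm with Nearly Linear Rank Queries}\label{sec:rank}

Decreasing $\eps$ if necessary, we assume that $1/\eps$ is an integer. Algorithm~\ref{alg:rank} is a variant of~\cite[Algorithm 2]{HK26} that stores a base explicitly. It keeps a utility $q(e)$ for every element, a base $A$ of $\M_1$ labelled by $q$, and a labelled set $(X,b)$ of $\M_2$.

\begin{algorithm}[ht]
\caption{Weighted Matroid Intersection with Rank Queries}\label{alg:rank}
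$q\gets(1-\eps)w$, \ $X\gets\emptyset$\;
$A\gets$ the base of $\M_1$ found greedily in order of non-increasing $q$\;
\While{some $e\in A\setminus X$ has $q(e)>0$}{
  \eIf{$q(e)+\beta(e)<w(e)$}{
    insert $e$ into $X$ with label $w(e)-q(e)$\;
  }{
    $q(e)\gets q(e)-\eps w(e)$\;
    choose $g\notin\spn_{\M_1}(A-e)$ with the largest $q(g)$, where $g=e$ is allowed\;
    $A\gets A-e+g$\;
  }
}
\Return $X$\;
\end{algorithm}

\subsection{Key Invariants}

\begin{lemma}\label{lem:rankinv}
The following hold between the iterations of Algorithm~\ref{alg:rank}.
\begin{enumerate}
\item[(1)] $q\ge0$, $X\subseteq A$, and $q(x)+b(x)=w(x)$ for every $x\in X$.
\item[(2)] $q+\beta\ge(1-\eps)w$.
\item[(3)] $\alpha\ge q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $q(e)$ is a multiple of $\eps w(e)$, and only elements outside $X$ lose utility or leave $A$. Part (2) holds because $\beta$ never decreases, and $q(e)$ is lowered only when $q(e)+\beta(e)\ge w(e)$.

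Part (3) holds initially by the greedy rule. Consider the else-branch, let $q$ denote the new utilities, and update $A$ in two steps. First give $e$ the temporary label $q(g)$. This affects only the thresholds of elements $h\notin\spn_{\M_1}(A-e)$. These satisfy $q(h)\le q(g)$, so $\alpha\ge q$ still holds. Now $e\in C(A,g)$ has label $q(g)\le\alpha(g)$, and so it is a rival of $g$. Replacing $e$ by $g$ is therefore an insertion, and it lowers no threshold.
\end{proof}

\subsection{Proof for Theorem~\ref{thm:rank}}

The output $X$ is a common independent set, because $X\subseteq A$. At termination $q(A)=q(X)$, so Lemmas~\ref{lem:rankinv} and~\ref{lem:basic}(2) give
\[
(1-\eps)w(\OPT)\le\alpha(\OPT)+\beta(\OPT)\le q(A)+b(X)=w(X).
\]
Each $q(e)$ takes at most $1/\eps$ positive values. At each value, $e$ is inserted into $X$ at most once, since afterwards $\beta(e)\ge w(e)-q(e)$. Hence there are at most $2n/\eps$ iterations. To find $g$, sort $E$ by non-increasing $q$, find by binary search the shortest prefix $P$ such that $(A-e)\cup P$ has rank $|A|$ in $\M_1$, and take the last element of $P$. Together with Lemma~\ref{lem:basic}(3), this shows that an iteration costs $O(\log n)$ rank queries. The initial base costs $n$ queries. \qed

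\section{Semi-Streaming Algorithm}\label{sec:stream}

\subsection{Algorithm Description}

Let $K$ be the least even integer with $K\ge5/\eps$. Algorithm~\ref{alg:stream} stores a labelled set $(A,a)$ of $\M_1$ and a labelled set $(X,b)$ of $\M_2$. We call an iteration of the outer loop a \emph{round}, the lowering of one label a \emph{decrement}, and the insertion of one element into both sets a \emph{bid}.

\begin{algorithm}[ht]
\caption{Semi-Streaming Matroid Intersection}\label{alg:stream}
$A\gets$ any base of $\M_1$, with all labels equal to $K$; \ $X\gets\emptyset$\;
\RepTimes{$K^2$}{
  lower by $1$ every positive label $a(f)$ with $f\in A\setminus X$\;
  \ForEach{$e$ in the stream}{
    $s\gets\alpha(e)$, \ $t\gets\beta(e)$\;
    \If{$s+t<K$}{
      insert $e$ into $A$ with label $s+1$, and into $X$ with label $t+2$\;
    }
  }
}
\Return $X$\;
\end{algorithm}

In bipartite matching, $a$ records the utilities of the bidders and $b$ records the prices of the items. In each round the unmatched bidders lower their expectations by one, and they bid on the items that have become acceptable.

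\subsection{Useful Properties}

\begin{lemma}\label{lem:inv}
Algorithm~\ref{alg:stream} maintains the following invariants.
\begin{enumerate}
\item[(1)] $\alpha+\beta\ge K-1$ at all times, and $\alpha+\beta\ge K$ at the start of each round.
\item[(2)] $X\subseteq A$, and for every $x\in X$ the labels $a(x)$ and $b(x)$ are positive even integers with sum $K+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Initially $\alpha=K$ everywhere. The decrements of a round lower each label by at most one, and hence each threshold by at most one. During the pass no threshold decreases, by Lemma~\ref{lem:basic}(1), and $\alpha(e)+\beta(e)\ge K$ once $e$ has been processed.

(2) Decrements do not affect $X$, so consider a bid for $e$. All labels are integers, so (1) gives $s+t=K-1$. The number $t$ is zero or a label $b(x)$, and is therefore even. Thus $s$ is odd. The rival that $e$ removes from $A$ has the odd label $s$, so it is not in $X$. Hence $X\subseteq A$ is preserved. The new labels $s+1$ and $t+2$ are positive and even, and their sum is $K+2$.
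\end{proof}

In particular, $X$ is always a common independent set, and all labels lie in $\{0,1,\dots,K\}$.

\subsection{Potential Function and Approximation Ratio}

\begin{proposition}\label{prop:ratio}
The output of Algorithm~\ref{alg:stream} has size at least $(1-5/K)r\ge(1-\eps)r$.
\end{proposition}

\begin{proof}
Let $\Phi=b(X)-a(A)$. A decrement raises $\Phi$ by $1$, and a bid raises it by $2-1=1$ by Lemma~\ref{lem:basic}(1). Initially $\Phi=-K|A|\ge-2Kr$, and at all times $\Phi\le K|X|\le Kr$. So there are at most $3Kr$ decrements in total, and one of the $K^2$ rounds has at most $3r/K$ of them.

At the start of that round, at most $3r/K$ elements of $A\setminus X$ have a positive label, so $a(A\setminus X)\le3r$. Lemmas~\ref{lem:inv} and~\ref{lem:basic}(2) now give
\[
Kr\le\alpha(\OPT)+\beta(\OPT)\le a(A)+b(X)\le(K+2)|X|+3r\le K|X|+5r.
\]
Since $|X|$ never decreases, the claim follows.
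\end{proof}

\subsection{Query Complexity and Number of Passes}

The algorithm makes $K^2+2$ passes: one for the truncation, one to find the initial base greedily, and one per round. We have $|A|\le2r$ and $|X|\le r$, so each element costs $O(\log r)$ independence queries per pass by Lemma~\ref{lem:basic}(3). We may assume that $\eps\ge1/(n+1)$, because $\eps=1/(n+1)$ already gives an optimal solution. Each label and the round counter then fit in $O(1)$ words, and the memory is $O(r)$ words. With Proposition~\ref{prop:ratio}, this proves Theorem~\ref{thm:stream}. \qed

\section{Weighted Problem in the Semi-Streaming Setting}\label{sec:wstream}

We now prove Theorem~\ref{thm:wstream}. Labels become powers of a number $\gamma>1$, as utilities do in~\cite{ZH23,Terao26}, and we use the parity of the exponent. There is one new difficulty: a heaviest base of $\M_1$ can be much heavier than $\OPT$, and so it is a poor starting point. We instead start with labels of total value $O(w(\OPT))$ spread over both matroids, and we run the auction once in each direction. This follows the idea of forward and reverse auctions~\cite{BCT93}.

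Let $\delta=\eps/36$ and $\gamma=1+\delta$, so that $\gamma^4\le2$. An \emph{even power} is a number $\gamma^{2j}$ with $j\in\mathbb Z$. For $x>0$, let $\up{x}$ be the least even power that is at least $x$, so that $\up{x}\le\gamma^2x$. For $x\le0$, let $\up{x}=0$. Labels can be stored by their exponents, and we treat arithmetic on weights as exact.

\subsection{Algorithm Description}

We keep labelled sets $(A,a)$ of $\M_1$ and $(B,b)$ of $\M_2$, and a set $X\subseteq A\cap B$. All three are initially empty. The \emph{initial pass} follows the replacement rule of~\cite{FKMSZ05}: whenever the arriving element $e$ has $\alpha(e)+\beta(e)<w(e)$, we insert it into both $A$ and $B$ with label $\up{2w(e)}$. The set $X$ stays empty. Let $\Lambda$ be the value of $a(A)+b(B)$ after this pass.

We then run Algorithm~\ref{alg:phase} twice, the second time with the roles of $(\M_1,A,a)$ and $(\M_2,B,b)$ exchanged, and we return $X$.

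\begin{algorithm}[ht]
\caption{One Phase of the Weighted Algorithm}\label{alg:phase}
\While{$a(A\setminus X)>\delta\Lambda$}{
  divide by $\gamma$ every label $a(f)$ with $f\in A\setminus X$\;
  \ForEach{$e$ in the stream}{
    $s\gets\alpha(e)$, \ $t\gets\beta(e)$\;
    \If{$s<\up{w(e)-t}$}{
      insert $e$ into $A$ with label $\gamma s$, and into $B$ with label $\up{t+\delta s}$\;
      $X\gets(X+e)\cap B$\;
    }
  }
}
\end{algorithm}

\subsection{Useful Properties}

\begin{lemma}\label{lem:init}
After the initial pass, $\alpha+\beta\ge w$ and $w(\OPT)\le\Lambda\le16\,w(\OPT)$.
\end{lemma}

\begin{proof}
The first two inequalities follow from Lemma~\ref{lem:basic}(1) and (2). Let $S$ be the set of inserted elements. The rivals removed by $e\in S$ have total label less than $w(e)$, and hence total weight less than $w(e)/2$. Every element of $S\setminus(A\cap B)$ was removed from at least one of the sets, so $w(S)-w(A\cap B)\le w(S)/2$. Thus $w(S)\le2w(\OPT)$, and $\Lambda\le4\gamma^2w(S)\le16\,w(\OPT)$.
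\end{proof}

Call the state \emph{good} if $X\subseteq A\cap B$ and
\[
\alpha+\beta\ge w,\qquad a(x)+b(x)\le\gamma^4w(x)\ \text{ for all }x\in X,\qquad \max\{a(A\setminus X),\,b(B\setminus X)\}\le\Lambda .
\]
This condition is symmetric in the two matroids, and it holds after the initial pass.

\begin{lemma}\label{lem:phase}
Suppose that Algorithm~\ref{alg:phase} starts in a good state in which all labels of $A$ are even powers. Then it stops in a good state after at most $12/\delta^2$ rounds, and it does not increase $b(B\setminus X)$.
\end{lemma}

\begin{proof}
Let $d(e)=\up{w(e)-\beta(e)}$, which never increases. We first show by induction that:
\begin{itemize}
\item $\gamma\alpha\ge d$ at all times, and $\alpha\ge d$ between rounds;
\item $X\subseteq A\cap B$, all labels of $A$ are powers of $\gamma$, and $a(x)$ is an even power for $x\in X$.
\end{itemize}
Initially $\alpha\ge d$, because $\alpha\ge w-\beta$ and each $\alpha(e)$ is zero or an even power. The divisions of a round lower $\alpha$ by a factor of at most $\gamma$, and the pass lowers no threshold. When $e$ is inserted, we have $s<d(e)\le\gamma s$. Hence $\gamma s=d(e)$, and $s$ is an odd power of $\gamma$. So the rival removed from $A$ is not in $X$, and the new label in $A$ is an even power. Whether or not $e$ is inserted, $\alpha(e)\ge d(e)$ holds once it has been processed. This completes the induction, and it shows that $\alpha+\beta\ge w$ at termination.

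When $e$ is inserted, put $u=w(e)-t$. Then $0<u\le w(e)$ and $s\le\gamma u$, so the new labels satisfy
\[
\gamma s+\up{t+\delta s}\le\gamma^2u+\gamma^2(t+\delta\gamma u)\le\gamma^2(1+\delta\gamma)w(e)\le\gamma^4w(e).
\]
They do not change while $e$ stays in $X$. An element that is inserted into $B$ joins $X$, and an element leaves $X$ only by leaving $B$. Hence $b(B\setminus X)$ never increases.

Finally, let $\Phi=b(B)-a(A)$. Inserting $e$ raises $a(A)$ by $\delta s$ and $b(B)$ by at least $\delta s$, so it does not lower $\Phi$. The divisions of a round raise $\Phi$ by $(\delta/\gamma)\,a(A\setminus X)>\delta^2\Lambda/2$. Since $w(X)\le w(\OPT)\le\Lambda$, we have $b(B)\le\gamma^4w(X)+\Lambda\le3\Lambda$ at all times, and likewise $a(A)\le3\Lambda$ initially. So $\Phi$ rises by at most $6\Lambda$, and there are at most $12/\delta^2$ rounds. At termination $a(A\setminus X)\le\delta\Lambda$, so the state is good.
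\end{proof}

\subsection{Proof for Theorem~\ref{thm:wstream}}

The initial pass assigns only even powers, and the first phase assigns only even powers in $B$. Hence Lemma~\ref{lem:phase} applies to both phases. The first phase achieves $a(A\setminus X)\le\delta\Lambda$. The second preserves this and achieves $b(B\setminus X)\le\delta\Lambda$. By Lemmas~\ref{lem:basic}(2) and~\ref{lem:init}, the final state satisfies
\[
w(\OPT)\le a(A)+b(B)\le\gamma^4w(X)+2\delta\Lambda\le\gamma^4w(X)+32\delta\,w(\OPT).
\]
Therefore $w(X)\ge(1-4\delta)(1-32\delta)\,w(\OPT)\ge(1-\eps)w(\OPT)$. There are $O(1/\eps^2)$ passes. Since $|A|,|B|\le2r$, the algorithm stores $O(r)$ elements and numbers, and each pass costs $O(n\log r)$ independence queries. \qed

\section{Concluding Remarks}\label{sec:conclusion}

The bound of $O(1/\eps^2)$ passes has a simple source in Proposition~\ref{prop:ratio}. The total number of decrements is $O(r/\eps)$, and every round makes $\Omega(\eps r)$ of them until the solution is large enough. The auction of~\cite{ALT21} can need $\Omega(1/\eps^2)$ rounds even on a path~\cite{KNWW26}, which suggests that a better dependence on $\eps$ calls for a different kind of round.

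\end{document}
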